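\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\num}{num}

\title{Lower Bounds for Private Length-Bounded Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{length-bounded distance} is the least weight of a path between two nodes, among the paths that meet a budget on a second, public, edge length.
We study the release of these distances under approximate differential privacy for the weights.
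The weights of polynomially many \emph{fixed} paths, with $r$ edges each, can be released with error $\Oish(r^{1/2}/\eps)$.
It was recently asked whether the same error is possible for the \emph{best} path with at most $r$ edges.
We show that, in general, optimizing over small solutions has a polynomial cost:
\begin{itemize}
\item For every $\eta>0$, there is a graph on $O(r^4)$ nodes, with all edge lengths in $[1-\eta,1+\eta]$, in which releasing the distances under length budget $r$ requires error
$$\Omega\left(\frac{r^{2/3}}{\eps\log^4 r}\right).$$
This holds even from a single source. Lower bounds based on the discrepancy of fixed paths cannot exceed $\Oish(r^{1/2}/\eps)$.

\item There are $N$ queries of sensitivity $1$, each depending on at most $r$ coordinates of the data, that require error
$$\widetilde{\Omega}\left(\min\left\{N^{1/2},r^{2/3}\right\}/\eps\right).$$
This is optimal up to logarithmic factors for $N\le r^{4/3}$.
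\end{itemize}
Both results come from an encoding of the Hadamard transform that is cheap to update and can be read robustly from few coordinates.
The case $\eta=0$, which is the question as originally asked, remains open.
\end{abstract}

\section{Introduction}

We consider the private release of optimal values, in problems where the feasible solutions are public and the weights are sensitive.
The main example is due to Sealfon \cite{Sealfon16}: a road network is known to everyone, its travel times are derived from individual trips, and we wish to publish its distances.

\begin{definition} [Private Release]
Let the data domain be $W=\R^m$ or $W=\R^m_{\ge0}$.
A randomized mechanism $\mathcal{M}$ is \emph{$(\eps,\delta)$-private} if, for all $w,w'\in W$ with $\|w-w'\|_1\le1$ and all events $Y$,
$$\Pr[\mathcal{M}(w)\in Y]\le e^{\eps}\Pr[\mathcal{M}(w')\in Y]+\delta.$$
It releases queries $f_1,\dots,f_N:W\to\R$ with \emph{error} $\alpha$ if, for every $w$, with probability at least $9/10$ it estimates all the values $f_q(w)$ to within $\pm\alpha$.
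\end{definition}

We assume throughout that $0<\eps\le1$ and $0<\delta\le\eps/100$.
The notation $\Oish$ hides factors polylogarithmic in the size of the instance and in $1/\delta$.

For all-pairs distances in an $n$-node graph, Sealfon obtained error $\Oish(n/\eps)$, and this was later reduced to $\Oish(n^{1/2}/\eps)$ \cite{CGK23,FLL22}.
Chen et al.\ \cite{CGK23} proved a lower bound of $\Omega(n^{1/6})$, which Bodwin et al.\ \cite{BDG24} raised to $\widetilde{\Omega}(n^{1/4})$.
Two recent papers \cite{Edge26,TwoSided26} make further progress, but a polynomial gap remains.

Both of these lower bounds choose weights under which the shortest paths never change.
The distances are then linear in the data, and one can apply the connection between privacy and discrepancy \cite{MN12}.
This method cannot raise the exponent past $1/4$ \cite{BDG24}, and the need for a different method is pointed out in \cite{Edge26}.
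Meanwhile, the algorithms have trouble precisely when the shortest paths do change.
If we add independent noise to each edge, then a fixed $r$-edge path collects error $\Oish(r^{1/2}/\eps)$, but the minimum over many such paths can be biased by about $r/\eps$.
The following question asks whether a better mechanism can remove this bias.

\begin{question} [\cite{TwoSided26}] \label{q:hop}
For each pair of nodes, consider the least weight of a path between them with at most $r$ edges.
Can all finite values of this form be released under approximate privacy with error $\Oish(r^{1/2}/\eps)$?
\end{question}

As explained in \cite{TwoSided26}, a positive answer would close the gap for all-pairs distances.
One might hope to deduce it from a general principle, saying that optimal values cost no more than fixed solutions whenever all solutions have at most $r$ elements.
We show that this principle is false.
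It fails for the classical restricted shortest path problem \cite{Hassin92}, even on instances arbitrarily close to those of Question \ref{q:hop}.

\begin{definition} [Length-Bounded Distances]
Let $G$ be a graph with public edge lengths $\ell>0$ and private edge weights $w\ge0$.
We write $d^{\ell\le r}_w(s,t)$ for the least weight of an $s\leadsto t$ path of length at most $r$.
\end{definition}

\begin{theorem} [Length-Bounded Distances] \label{thm:paths}
For every $\eta>0$ and every sufficiently large integer $r$, there is a simple undirected graph on $O(r^4)$ nodes, with a source $s$ and edge lengths in $[1-\eta,1+\eta]$, such that:
\begin{itemize}
\item every path of length at most $r$ has at most $r$ edges, and
\item every $(\eps,\delta)$-private mechanism that releases the finite values $d_w^{\ell\le r}(s,\cdot)$ has error
$$\Omega\left(\frac{r^{2/3}}{\eps\log^4 r}\right).$$
\end{itemize}
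The same holds for directed acyclic graphs.
\end{theorem}

The theorem makes no assumption about running time.
It does \emph{not} answer Question \ref{q:hop}, which is the case $\eta=0$, and it does not improve the lower bound for ordinary distances.
Our lengths have polynomially many bits of precision, and the proof needs them.
What the theorem shows about Question \ref{q:hop} is that a positive answer cannot follow just from the concavity of distances, the number of feasible paths, and the number of edges per path.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\textbf{Queries} & \textbf{Error} & \textbf{Citation}\\
\hline
Fixed paths with $\le r$ edges & $\Oish(r^{1/2}/\eps)$ & noise on inputs (folklore)\\
Optima over paths with $\le r$ edges & $\Oish(r/\eps)$ & noise on inputs, as in \cite{Sealfon16}\\
$N$ queries of sensitivity $1$ & $\Oish(N^{1/2}/\eps)$ & noise on outputs, see \cite{DR14}\\
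\hline\hline
Length-bounded distances, $\ell\in[1-\eta,1+\eta]$ & $\widetilde\Omega(r^{2/3}/\eps)$ & this paper\\
$N$ $r$-sparse queries of sensitivity $1$ & $\widetilde\Omega(\min\{N^{1/2},r^{2/3}\}/\eps)$ & this paper
\end{tabular}
\caption{Worst-case error under approximate privacy. Upper bounds are listed first.}
\end{table}

\subsection{Other Models}

The same issue can be studied without graphs.
A query $f:\R^m\to\R$ has \emph{sensitivity $1$} if $|f(w)-f(w')|\le\|w-w'\|_1$ for all $w,w'$, and it is \emph{$r$-sparse} if it depends on a fixed set of at most $r$ coordinates.
Linear queries with these two properties can be released with error $\Oish(r^{1/2}/\eps)$ by adding Gaussian noise to the data.
Nonlinear ones cannot:

\begin{theorem} [Sparse Queries] \label{thm:sparse}
For all sufficiently large $N,r$ and every $\eps$, there is a family of at most $N$ queries on at most $r^{4/3}$ coordinates, each $r$-sparse and of sensitivity $1$, for which every $(\eps,\delta)$-private mechanism has error
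$$\Omega\left(\frac{1}{\eps\log r}\cdot\min\left\{N^{1/2},\left(\frac{r}{\log^2r}\right)^{2/3}\right\}\right).$$
\end{theorem}

For $N\le r^{4/3}$ this matches the Gaussian mechanism up to logarithmic factors, so in this range sparsity is of essentially no help.

There are two close precedents for lower bounds on nonlinear queries.
De \cite{De12} showed that general low-sensitivity queries can be harder than counting queries, using packing arguments for pure privacy ($\delta=0$).
Kasiviswanathan, Rudelson, and Smith \cite{KRS13} attacked nonlinear statistics by turning them into linear ones.
Our proof also ends with a linear attack.
The new step is to hide a dense system of linear queries inside much sparser nonlinear queries, while keeping its sensitivity.

\subsection{Organization}

\begin{itemize}
\item Section \ref{sec:prelims} reviews the two known tools that we use.
\item Section \ref{sec:encoding} builds the encoding and proves Theorem \ref{thm:sparse}.
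\item Section \ref{sec:paths} implements the encoding in a graph and proves Theorem \ref{thm:paths}.
\end{itemize}

\section{Technical Preliminaries \label{sec:prelims}}

Both lemmas in this section are minor variants of known results.
We include proofs in order to fix the constants.

\subsection{The Reconstruction Attack}

Let $H\in\{\pm1\}^{T\times T}$ be a Hadamard matrix, so that $H^{\top}H=T\cdot I$, and let $\sigma:=T^{1/2}$.
For a real number $v$, let $\clip(v)$ be the point of $[-8\sigma,8\sigma]$ nearest to $v$.
Note that
\begin{equation} \label{eq:clip}
|\clip(v)-\clip(v')|\le16\min\{\sigma,|v-v'|\}.
\end{equation}
We also set $g:=\lfloor1/\eps\rfloor\ge1/(2\eps)$.
The next lemma is the reconstruction attack of Dinur and Nissim \cite{DN03}, in the Hadamard form of Dwork and Yekhanin \cite{DY08}.

\begin{lemma} [Reconstruction, cf.\ \cite{DN03,DY08}] \label{lem:recon}
Suppose that to each $x\in\{\pm1\}^T$ we assign data $w_x\in W$, such that:
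\begin{itemize}
\item $\|w_x-w_{x'}\|_1\le g$ whenever $x,x'$ differ in one entry, and
\item there are constants $\beta\in\R$ and $\lambda>0$ with $f_q(w_x)=\beta+\lambda\clip((Hx)_q)$ for all $x$ and all rows $q$.
\end{itemize}
Then no $(\eps,\delta)$-private mechanism releases the queries $f_q$ with error $\lambda\sigma/10$.
\end{lemma}
\begin{proof}
Suppose that one does.
Choose $x$ uniformly at random and run the mechanism on $w_x$.
Subtract $\beta$ from each answer and divide by $\lambda$, giving a vector $A$.
Let $\widehat x$ be the vector of signs of $H^{-1}A$, breaking ties arbitrarily.

We first show that $\widehat x$ is accurate.
Let $F:=Hx$.
Since $\E[F_q^4]\le3T^2$ and $|F_q-\clip(F_q)|\le F_q^2/(32\sigma)$, we have
$$\E\left[(F_q-\clip(F_q))^2\right]\le\frac{3T}{1024}.$$
When the mechanism succeeds, the number of wrong signs is at most
$$\|H^{-1}A-x\|_2^2=\frac{\|A-F\|_2^2}{T}\le\frac{2\sigma^2}{100}+\frac{2}{T}\sum_q(F_q-\clip(F_q))^2.$$
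Thus the expected fraction of wrong signs is at most $\frac1{10}+\frac2{100}+\frac6{1024}<0.13$.

Next we apply privacy.
If $x,x'$ differ only in entry $i$, then the segment from $w_x$ to $w_{x'}$ lies in $W$, and it splits into $g$ steps of $\ell_1$ norm at most $1$.
So the two output distributions satisfy the privacy inequality with parameters $g\eps\le1$ and $ge^{g\eps}\delta\le0.03$.
Let $p,p'$ be the probabilities that $\widehat x_i$ is wrong on these two inputs.
Then
$$1-p\le ep'+0.03\qquad\text{and}\qquad1-p'\le ep+0.03,$$
and so $(p+p')/2\ge0.97/(1+e)>1/4$.
Averaging over $i$ and the other entries of $x$, the expected fraction of wrong signs exceeds $1/4$, a contradiction.
\end{proof}

\subsection{Expander Sketches}

Our second tool is the theorem of Berinde, Gilbert, Indyk, Karloff, and Strauss that unbalanced expanders preserve the $\ell_1$ norms of sparse vectors.

\begin{lemma} [Sparse Sketches, cf.\ \cite{BGIKS08}] \label{lem:sketch}
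Let $L$ be a power of $2$, let $D:=2\log_2L+4$, and let $k$ be a positive integer.
There is a $0/1$ matrix $S$ with $64kD$ rows, $L$ columns, and exactly $D$ ones per column, such that
$$\|Sd\|_1\ge\frac D2\|d\|_1$$
for every $d\in\R^L$ with at most $k$ nonzero entries.
\end{lemma}
\begin{proof}
Split the rows into $D$ groups of size $64k$.
In each column, put a single one in each group, independently and uniformly at random.
The number of \emph{repeats} in a set of $u$ columns is $uD$ minus the number of rows that these columns touch.

Fix $u\le k$ columns and expose their ones in sequence.
Each lands in a previously touched row with conditional probability at most $1/64$.
So the probability of at least $uD/4$ repeats is at most
$$2^{uD}\cdot64^{-uD/4}=2^{-uD/2}=(4L)^{-u}.$$
There are at most $L^u$ sets of size $u$, and $\sum_{u\ge1}4^{-u}<1$.
Hence we can fix $S$ so that every set of $u\le k$ columns has at most $uD/4$ repeats.

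Now number the support of $d$ so that $|d_1|\ge|d_2|\ge\cdots$.
Let $c_u$ count the ones in column $u$ that share a row with an earlier column of the support.
We have $c_1+\dots+c_u\le uD/4$ for each $u$, and so summation by parts gives $\sum_uc_u|d_u|\le\frac D4\|d\|_1$.
In each row, the absolute value of the sum is at least that of its first term minus those of the others.
Therefore
$$\|Sd\|_1\ge D\|d\|_1-2\sum_uc_u|d_u|\ge\frac D2\|d\|_1. \qedhere$$
\end{proof}

\section{Sparse Queries \label{sec:encoding}}

Fix an integer $J\ge1$, to be chosen at the end, and set
$$\sigma:=4^J,\qquad L:=8^J=\sigma2^J,\qquad T:=16^J=L2^J=\sigma^2,\qquad D:=6J+4.$$
We view $x\in\{\pm1\}^T$ as a list of blocks $x_a\in\{\pm1\}^L$, indexed by strings $a\in\{0,1\}^J$.
For $P\in\{0,1\}^J$, let
$$y_P:=\sum_{a\in\{0,1\}^J}(-1)^{P\cdot a}x_a.$$
A query will be indexed by a pair $q=(P,h)$, where $h$ is a row of a fixed $L\times L$ Hadamard matrix.
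The values $\langle h,y_P\rangle$ are then the entries of $Hx$, where $H$ is a Kronecker product of two Hadamard matrices and hence is itself Hadamard.

\subsection{Proof Overview}

\paragraph{The Linear Tradeoff.}
In order to use Lemma \ref{lem:recon}, we want to store $x$ so that flipping one entry changes the data by little, while each $\langle h,y_P\rangle$ can be read from few coordinates.
If we store $x$ itself, then a query reads all $T$ coordinates.
If we store the vectors $y_P$, then it reads only $L$.
But now a flip changes all $2^J$ stored vectors, so we must scale them by $2^{-J}$, and the lower bound shrinks by the same factor.
We could also stop after $j$ stages of the fast Hadamard transform, using scale $2^{-j}$ and reading $2^{J-j}$ vectors.
All of these queries are linear, so none of them can beat the square root of their sparsity.

\paragraph{Our Encoding.}
We use two features of the problem: the answers are clipped, and the vectors $y_P$ are integral.
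Suppose that $y_P$ changes by a vector $d$.
Due to clipping, it is enough for the coordinates read by the query to move by about $\min\{\sigma,\|d\|_1\}$.
So if $\|d\|_1\approx\sigma2^j$, then scale $2^{-j}$ is large enough.
Due to integrality, such a vector $d$ has only $O(\sigma2^j)$ nonzero entries, and so a sketch with $\Oish(\sigma2^j)$ rows preserves its norm.

We therefore store, for every $j$, sketches of this size of the vectors at stage $j$.
At early stages a query reads many short sketches, and at late stages it reads a few long ones.
Every stage contributes $\Oish(\sigma2^J)=\Oish(\sigma^{3/2})$ coordinates, which leads to the exponent $2/3$.

\subsection{The Encoding}

For $0\le j\le J$, let $S_j$ be the matrix from Lemma \ref{lem:sketch} with $k=\sigma2^{j+1}$, and let
$$\omega_j:=\frac{1}{2^jD}.$$
For $p\in\{0,1\}^j$ and $c\in\{0,1\}^{J-j}$, define the integer vector
$$z_{j,p,c}(x):=S_j\sum_{a\in\{0,1\}^j}(-1)^{p\cdot a}x_{ac},$$
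where $ac$ denotes concatenation.
A \emph{cell} is a tuple $\gamma=(j,p,c,i)$, where $i$ is a row of $S_j$.
Its \emph{value} $z_\gamma(x)$ is entry $i$ of $z_{j,p,c}(x)$, and its \emph{scale} is $\omega_\gamma:=\omega_j$.
All values have absolute value at most $T$.

Write $P_{\le j}$ for the first $j$ bits of $P$, and $P_{>j}$ for the rest.
The \emph{view} of $P$ is the set of cells $(j,p,c,i)$ with $p=P_{\le j}$.

\begin{lemma} [Properties of the Encoding] \label{lem:enc} ~
\begin{enumerate}
\item Each view has exactly $R:=128LD(J+1)$ cells, and there are at most $256TD$ cells in total.
\item If $x,x'$ differ in one entry, then $\sum_\gamma\omega_\gamma|z_\gamma(x)-z_\gamma(x')|=2(J+1)$.
\item For all $P$ and $j$, we have $\sum_c(-1)^{P_{>j}\cdot c}\,z_{j,P_{\le j},c}(x)=S_jy_P$.
\item For all $d\in\Z^L$, we have $\sum_{j=0}^J\omega_j\|S_jd\|_1\ge\frac12\min\{\sigma,\|d\|_1\}$.
\end{enumerate}
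\end{lemma}
\begin{proof} ~
\begin{enumerate}
\item The matrix $S_j$ has $128\sigma2^jD$ rows, and there are $2^{J-j}$ choices of $c$.
So each pair $(j,p)$ has $128LD$ cells.
A view uses $J+1$ such pairs, and there are fewer than $2^{J+1}$ pairs in all.

\item Fix $j$.
The flipped entry affects one choice of $c$ and all $2^j$ choices of $p$.
In each affected vector it changes $D$ entries by $\pm2$.
So level $j$ contributes $\omega_j\cdot2^j\cdot2D=2$.

\item This follows from linearity of $S_j$ and the identity $P\cdot(ac)=P_{\le j}\cdot a+P_{>j}\cdot c$.

\item Let $j\le J$ be the largest index with $\sigma2^j\le\|d\|_1$, or let $j=0$ if there is none.
We claim that $d$ has at most $\sigma2^{j+1}$ nonzero entries.
For $j<J$, this holds because $d$ is integral and $\|d\|_1<\sigma2^{j+1}$.
For $j=J$, it holds because $\sigma2^{J+1}=2L$.
Thus Lemma \ref{lem:sketch} gives
$$\omega_j\|S_jd\|_1\ge\frac{\|d\|_1}{2^{j+1}}\ge\frac12\min\{\sigma,\|d\|_1\}. \qedhere$$
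\end{enumerate}
\end{proof}

Both of our theorems will use the last property in the following form.
It says that replacing $y_P$ with another integer vector costs more in the sketches than it can gain in the answer.

\begin{lemma} [Robustness] \label{lem:robust}
For all $h\in\{\pm1\}^L$ and $y,y'\in\Z^L$,
$$\sum_{j=0}^J\omega_j\|S_j(y-y')\|_1\ge\frac1{32}\left|\clip(\langle h,y\rangle)-\clip(\langle h,y'\rangle)\right|.$$
\end{lemma}
\begin{proof}
We have $|\langle h,y-y'\rangle|\le\|y-y'\|_1$.
By \eqref{eq:clip}, the right side is therefore at most $\frac12\min\{\sigma,\|y-y'\|_1\}$.
Now apply Lemma \ref{lem:enc}(4).
\end{proof}

\subsection{Completing the Proof}

We now prove Theorem \ref{thm:sparse}.
Let $J$ be the largest integer for which $T\le N$ and $R\le r$.
The data will have one real coordinate per cell, and so by Lemma \ref{lem:enc}(1) its dimension is at most $256TD\le R^{4/3}\le r^{4/3}$.
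Set
$$\theta:=\frac{g}{2(J+1)}\qquad\text{and}\qquad(w_x)_\gamma:=\theta\,\omega_\gamma\,z_\gamma(x).$$
By Lemma \ref{lem:enc}(2), flipping one entry of $x$ moves $w_x$ by exactly $g$.

Our queries are modeled on McShane's extension formula \cite{McShane34}.
For $q=(P,h)$ and an arbitrary data vector $w$, let
$$f_q(w):=\min_y\left\{\frac{\theta}{32}\clip(\langle h,y\rangle)+\sum_{j=0}^J\Big\|\theta\omega_jS_jy-\sum_c(-1)^{P_{>j}\cdot c}\,w_{j,P_{\le j},c}\Big\|_1\right\},$$
where $y$ ranges over the integer vectors in $[-2^J,2^J]^L$.
For fixed $y$, the expression involves only the view of $P$, and each cell of this view appears once, with coefficient $\pm1$.
So it is $r$-sparse and has sensitivity $1$.
Since the view does not depend on $y$, both properties pass to the minimum.

At $w=w_x$, Lemma \ref{lem:enc}(3) turns the expression into
$$\theta\left(\frac1{32}\clip(\langle h,y\rangle)+\sum_{j=0}^J\omega_j\|S_j(y-y_P)\|_1\right).$$
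By Lemma \ref{lem:robust}, this is minimized at $y=y_P$.
Hence $f_q(w_x)=\frac\theta{32}\clip((Hx)_q)$, and Lemma \ref{lem:recon} shows that the error must exceed
$$\frac{\theta\sigma}{320}=\Omega\left(\frac{\sigma}{\eps J}\right).$$
Finally, recall that $T=\sigma^2$ and $R=\Theta(\sigma^{3/2}J^2)$.
Our choice of $J$ thus gives $J=O(\log r)$ and $\sigma=\Omega(\min\{N^{1/2},(r/\log^2r)^{2/3}\})$, which proves the theorem.

\section{Length-Bounded Distances \label{sec:paths}}

We next prove Theorem \ref{thm:paths}.
The idea is to have a path carry out the minimization in the definition of $f_q$.
The path first claims a value for each cell in the view of $P$, and pays for any inaccurate claims.
It then chooses a vector $y$ and pays for the resulting answer.
The length budget will force these choices to be consistent with each other.

We first give each edge a \emph{cost}, which may depend on $x$, and a vector \emph{label}, which does not.
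These are converted to weights and lengths in Section \ref{sec:lengths}.
Labels are integer vectors with one coordinate for each cell $\gamma$, one for each pair $(j,i)$ where $i$ is a row of $S_j$, and one extra coordinate.
We write $\mathbf{e}_\gamma$, $\mathbf{e}_{j,i}$, and $\mathbf{e}_*$ for the corresponding unit vectors.
Any cost or label that we do not specify is zero.

\subsection{Cell Gadgets}

Let $K:=4J+2$ and $I:=\{-2T,\dots,2T-1\}$, so that $|I|=2^K$.
The \emph{gadget} for a cell $\gamma$ is the complete binary tree of depth $K$ obtained by repeatedly halving $I$, together with an exit node adjacent to all of its leaves.
The entry of the gadget is the root.
The tree edge leading into an interval $A$ has cost
$$\omega_\gamma\cdot\min\left\{\dist(z_\gamma(x),A),\,|A|\right\},$$
where $\dist(z,A):=\min_{v\in A}|z-v|$.
The edge from the leaf $\{v\}$ to the exit has label $v\,\mathbf{e}_\gamma$.
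We say that the route from the root down to this leaf and then to the exit \emph{claims} the value $v$.

\begin{lemma} [Properties of the Gadgets] \label{lem:gadget} ~
\begin{enumerate}
\item Claiming $z_\gamma(x)$ costs $0$, and claiming any $v\in I$ costs at least $\omega_\gamma|v-z_\gamma(x)|/4$.
\item Flipping one entry of $x$ changes the edge costs of all the gadgets by at most $4K(J+1)$ in $\ell_1$ norm.
\end{enumerate}
\end{lemma}
\begin{proof} ~
\begin{enumerate}
\item Let $z:=z_\gamma(x)$ and $\Delta:=|v-z|<|I|$.
If $\Delta=0$, then every interval on the route contains $z$.
If $\Delta=1$, then the edge into $\{v\}$ costs $\omega_\gamma$.
Otherwise, the route enters an interval $A$ with $\Delta/4<|A|\le\Delta/2$.
This interval has $\dist(z,A)\ge\Delta-|A|\ge|A|$, and so its edge costs $\omega_\gamma|A|>\omega_\gamma\Delta/4$.

\item Suppose that the value of $\gamma$ moves from $z$ to $z+1$.
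The cost for an interval of size $b$ can change only if its left endpoint lies in $[z+1,z+b]$, or its right endpoint lies in $[z+1-b,z]$.
There are at most two such intervals for each of the $K$ sizes, and each cost changes by at most $\omega_\gamma$.
So a unit change in $z_\gamma$ moves the costs by at most $2K\omega_\gamma$.
The claim follows from Lemma \ref{lem:enc}(2). \qedhere
\end{enumerate}
\end{proof}

\subsection{The Graph}

\paragraph{The Shared Part.}
For each string $p$ of length $j\in\{0,\dots,J\}$, connect the gadgets of all cells $(j,p,\cdot,\cdot)$ in series, identifying the exit of each one with the entry of the next.
Call this the \emph{chain} of $p$.
For $j<J$, the chains of $p0$ and $p1$ both start at the last node of the chain of $p$.
Thus the chains form a binary tree, and the branch ending with the chain of $P\in\{0,1\}^J$ contains exactly the gadgets in the view of $P$.

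\paragraph{The Tails.}
A \emph{selector} consists of an entry and an exit, joined by one two-edge route for each $v\in I$.
These routes have distinct middle nodes, and the label and cost of each route are placed on its first edge.
For each query $q=(P,h)$, we attach a separate series of selectors to the end of the chain of $P$, finishing at a new node $t_q$.
The series contains:
\begin{itemize}
\item one selector for each cell $\gamma=(j,P_{\le j},c,i)$ in the view of $P$, in which route $v$ has label
$$-v\,\mathbf{e}_\gamma+(-1)^{P_{>j}\cdot c}\,v\,\mathbf{e}_{j,i};$$
\item one selector for each $u\in\{1,\dots,L\}$, in which route $v$ has label
$$h_uv\,\mathbf{e}_*-v\sum_{j,i}S_j[i,u]\,\mathbf{e}_{j,i};$$
\item one final selector, in which route $v$ has label $-v\,\mathbf{e}_*$ and cost $(\clip(v)+8\sigma)/128$.
\end{itemize}

The graph is layered, with every edge joining two consecutive layers.
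All nodes $t_q$ lie
$$r_J:=(K+1)R+2(R+L+1)=\Theta\left(8^JJ^3\right)$$
layers after the start of the first chain.
Let $J$ be the largest integer with $r_J\le r$.
Prepend a path with $r-r_J$ edges, and call its first node $s$.
Now $s$ is in layer $0$ and every $t_q$ is in layer $r$.
There are $O(TR)$ gadgets and selectors, each with $O(T)$ nodes, and so the total number of nodes is $O(T^2R)=O(r^4)$.

An $s\leadsto t_q$ path with exactly $r$ edges must advance one layer in each step.
It therefore claims one value for each cell in the view of $P$, and takes one route through each selector in the tail of $q$.
Call such a path \emph{balanced} if its labels sum to zero.

\begin{lemma} [Balanced Paths] \label{lem:balanced}
For every $x$ and $q$, there is a balanced $s\leadsto t_q$ path, and the least cost of such a path is
$$\frac{\clip((Hx)_q)+8\sigma}{128}.$$
\end{lemma}
\begin{proof}
Let $q=(P,h)$, and consider an $s\leadsto t_q$ path with $r$ edges.
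Let $z'$ be its claims, let $y\in I^L$ be its choices in the second kind of selector, and let $v_*$ be its final choice.
The coordinates $\mathbf{e}_\gamma$ sum to zero exactly when the choices in the first kind of selector repeat the claims $z'$.
Given this, the other coordinates sum to zero exactly when
\begin{equation} \label{eq:balanced}
v_*=\langle h,y\rangle\qquad\text{and}\qquad\sum_c(-1)^{P_{>j}\cdot c}\,z'_{j,P_{\le j},c}=S_jy\quad\text{for all }j.
\end{equation}

By Lemma \ref{lem:enc}(3), these conditions hold for the true claims $z'=z(x)$, with $y=y_P$ and $v_*=(Hx)_q$.
All of these numbers lie in $I$.
The resulting path pays nothing in the gadgets, so it has the stated cost.

Now take any balanced path.
Its total cost in the gadgets is at least
\begin{align*}
&\frac14\sum_j\omega_j\sum_c\left\|z'_{j,P_{\le j},c}-z_{j,P_{\le j},c}(x)\right\|_1 \tag*{Lemma \ref{lem:gadget}(1)}\\
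\ge\ &\frac14\sum_j\omega_j\|S_j(y-y_P)\|_1 \tag*{\eqref{eq:balanced}, Lemma \ref{lem:enc}(3)}\\
\ge\ &\frac{\clip((Hx)_q)-\clip(v_*)}{128}. \tag*{Lemma \ref{lem:robust}}
\end{align*}
Adding the cost $(\clip(v_*)+8\sigma)/128$ of the final selector gives the lemma.
\end{proof}

\subsection{Lengths and Weights \label{sec:lengths}}

It remains to enforce balance with a single budget.
We pack each label into the digits of one integer, as in the usual hardness proofs for subset sum and constrained shortest paths \cite{GJ79}.

Let $\Lambda:=2Tr+1$.
For an edge $e$ with label $(b_0,b_1,\dots)$, let $\num(e):=\sum_kb_k\Lambda^k$, and extend this additively to paths.
Each entry of a label has absolute value at most $2T$.
So along a path $\pi$ with $r$ edges, each entry of the summed label has absolute value less than $\Lambda$.
In particular, its lowest nonzero entry, if there is one, is not divisible by $\Lambda$.
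It follows that $\num(\pi)=0$ if and only if the labels of $\pi$ sum to zero.

Let $U:=\max_e|\num(e)|$, let $\eta':=\min\{\eta,1/(2r+2)\}$, and let $\theta:=g/(4K(J+1))$.
Writing $\cost_x$ for the costs under $x$, define
$$\ell(e):=1+\eta'\cdot\frac{\num(e)}{U}\qquad\text{and}\qquad w_x(e):=\theta\Big(\cost_x(e)+\sigma\big(U-\num(e)\big)\Big).$$
The lengths lie in $[1-\eta,1+\eta]$ and do not depend on $x$.
The weights are nonnegative.
Only the gadget costs depend on $x$, and so by Lemma \ref{lem:gadget}(2), flipping one entry of $x$ moves $w_x$ by at most $g$.

Any path with more than $r$ edges has length at least $(r+1)(1-\eta')>r$.
This proves the first point of Theorem \ref{thm:paths}.
For the second point, we compute the distances.

\begin{lemma} \label{lem:distance}
For every $x$ and $q$, we have
$$d_{w_x}^{\ell\le r}(s,t_q)=\theta\left(\sigma rU+\frac{\clip((Hx)_q)+8\sigma}{128}\right).$$
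\end{lemma}
\begin{proof}
Every $s\leadsto t_q$ path has at least $r$ edges.
So such a path $\pi$ meets the budget if and only if it has exactly $r$ edges and $\num(\pi)\le0$.
In that case its weight is
$$\theta\big(\sigma rU+\cost_x(\pi)-\sigma\num(\pi)\big).$$
If $\pi$ is not balanced, then $\num(\pi)\le-1$, and the weight is at least $\theta(\sigma rU+\sigma)$.
By Lemma \ref{lem:balanced}, the best balanced path has the weight stated in the lemma, which is at most $\theta(\sigma rU+\sigma/8)$.
Hence that path is optimal.
\end{proof}

We may now apply Lemma \ref{lem:recon} with $\lambda=\theta/128$.
The error of any $(\eps,\delta)$-private mechanism must exceed
$$\frac{\theta\sigma}{1280}=\Omega\left(\frac{\sigma}{\eps J^2}\right).$$
Our choice of $J$ gives $r=\Theta(8^JJ^3)$, and so $J=\Theta(\log r)$ and $\sigma=4^J=\Theta(r^{2/3}/\log^2r)$.
The error is therefore $\Omega(r^{2/3}/(\eps\log^4r))$.
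For the directed version, orient each edge toward the later layer; this does not change the set of feasible $s\leadsto t_q$ paths.
This completes the proof of Theorem \ref{thm:paths}.

\end{document}
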